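# Logical transversality characterizes self-dual CSS, CSS, and stabilizer codes among all qubit codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tansuwannont, Takada, and Fujii determined which self-dual Calderbank–Shor–Steane (CSS) codes have a symplectic basis in which layers of physical Hadamard and phase gates act as layers of the same logical gates. We solve the corresponding problem for all error-detecting qubit codes, additive or not, with arbitrary logical bases and arbitrary site-dependent physical unitaries. Up to single-qubit unitaries and decoupled qubits, (1) $\bar H^{\otimes k}$ and $\overline{\mathrm{CNOT}}^{\otimes k}$ can both be made transversal if and only if the code is a self-dual CSS code with an odd-weight logical $X$ operator, and (2) $\overline{\mathrm{CNOT}}^{\otimes k}$ can be made transversal if and only if the code is a CSS code. For gates on any number of blocks, we also prove that (3) an indecomposable code is a stabilizer code if and only if, at some site, its transversal gates go beyond single-qubit gates or diagonal gates with bit flips, combined with block permutations.

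## I. Introduction

A fault-tolerant quantum computer must process encoded data without letting a few faults grow into an uncorrectable error. Transversal gates achieve this in one time step and without ancillas, because they couple only qubits at the same position in different code blocks. They cannot be universal [2], so a common design goal is to make the Clifford gates transversal and to supply one further gate by other means.

For a block of $k$ logical qubits, the natural target is *logical transversality*: a transversal physical gate should apply the same gate to every logical qubit. Tansuwannont, Takada, and Fujii [1] characterized when this is possible under three assumptions. The code is a self-dual CSS code, the logical basis is defined by Pauli operators, and the physical gates are $H$, $S^{\pm1}$, and CNOT.

These assumptions might exclude useful codes. Indeed, nonadditive codes support single-block transversal gates that stabilizer codes lack, or that they achieve only with more qubits [4, 5]. It is therefore reasonable to ask whether some nonadditive code, or some unusual choice of physical gates, gives a cheaper transversal Clifford group.

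We remove all three assumptions and show that the answer is no. Our results hold for every qubit code of distance at least two.

1. Transversality of $\bar H^{\otimes k}$ and $\overline{\mathrm{CNOT}}^{\otimes k}$ forces both the code and its logical basis to be of the kind found in Ref. [1] (Theorem 1). Transversal phase gates then exist automatically.
2. Transversality of $\overline{\mathrm{CNOT}}^{\otimes k}$ alone forces a CSS code (Theorem 2).
3. On an indecomposable nonadditive code, the transversal gates at each site are either all non-entangling or all diagonal up to bit flips and block permutations. This property characterizes the nonadditive codes (Theorem 3).

As applications, the parity obstruction of Ref. [1] holds for all logical bases and all physical gates. The gates $\bar H^{\otimes k}$ and $\overline{\mathrm{CNOT}}^{\otimes k}$ together exclude every transversal non-Clifford logical gate. Finally, no distance-three qubit code shorter than the Steane code has a transversal CNOT.

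Section II reviews earlier work, and Sec. III sets out the definitions and a classification of single sites. Section IV gives an example. Theorems 1 and 2 are proved in Sec. V and Theorem 3 in Sec. VI. Applications and open problems follow in Secs. VII and VIII.

## II. Related works

The main theorem of Ref. [1], which we use, is the following. Consider the self-dual CSS code whose $X$- and $Z$-type stabilizers are both given by a binary code $\mathcal C\subsetneq\mathcal C^\perp$. A symplectic basis is *compatible* if $H^{\otimes n}$ acts as $\bar H^{\otimes k}$ and every $\bigotimes_j\bar S_j^{\pm1}$ is implemented by a layer of $S$ and $S^\dagger$ gates. Such a basis exists if and only if $\mathcal C^\perp$ contains a vector of odd weight. In that case there is a symplectic basis of the form $\bar X_j=X^{\ell_j}$, $\bar Z_j=Z^{\ell_j}$, and every symplectic basis of this form is compatible. Haah et al. [6] obtained the Hadamard part earlier, and Reddy and Kashyap [7] constructed asymptotically good examples.

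Converse statements are known for stabilizer codes with physical Clifford gates. Gottesman [3] showed that $\mathrm{CNOT}^{\otimes n}$ preserves a stabilizer code only if the code is CSS, and found a four-block gate available on every stabilizer code. Building on Rains [8], Dasu and Burton [9] classified the multi-block gates that apply the same Clifford gate at every site. Albert [10] and Koh et al. [11] treat site-dependent Clifford gates. Closest to our Theorem 1, Ref. [11] shows that a CSS code in a CSS logical basis must be self-dual to realize $\bar H^{\otimes k}$ by single-qubit Clifford gates.

Arbitrary physical unitaries on stabilizer codes were studied through minimal supports by Rains [12], and for several blocks by Zeng, Cross, and Chuang [13]. Our Proposition 1 adapts this idea to codes without a stabilizer group. Kuehnke and Eisert [14] give conditions under which a stabilizer code with a single-block non-Clifford gate can be replaced by a CSS code. Reference [15] studies local-unitary equivalence between stabilizer codes and CSS codes.

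For nonadditive codes, Refs. [4, 5, 16] construct or classify single-block transversal gates. Characterizations of stabilizer states by invariance under a prescribed operation on several copies appear in Refs. [17, 18], and our Lemma 6 is in this spirit. We know of no earlier result that derives stabilizer or CSS structure from the logical gates alone.

## III. Transversal gates and types of sites

A *code* is a subspace $\mathcal Q\subseteq(\mathbb C^2)^{\otimes n}$ of dimension $K\ge2$, with projector $\Pi$. We use the following terms.

- $\mathcal Q$ is *error-detecting* if $\Pi O\Pi\propto\Pi$ for every single-qubit operator $O$.
- $\mathcal Q$ is *indecomposable* if $\Pi$ is not a tensor product across any bipartition of the qubits.
- $\mathcal Q$ is a *repetition code* if it equals $\mathrm{span}\{|0\cdots0\rangle,|1\cdots1\rangle\}$ in some local bases. Such a code is not error-detecting.

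On $m$ blocks, *site* $i$ consists of the $i$-th qubit of each block. We write $g^{(a)}$ for a single-qubit operator $g$ acting on block $a$ of a site.

**Definition 1.** A *transversal gate* on $m$ blocks is a unitary $U=\bigotimes_{i=1}^nU_i$ that commutes with $\Pi^{\otimes m}$, where $U_i$ is any unitary on site $i$. An *encoding* is an isometry $V$ from $(\mathbb C^2)^{\otimes k}$ onto $\mathcal Q$. For an $m$-qubit gate $G$, let $G^{\otimes k}$ apply $G$ to the $j$-th logical qubits of the $m$ blocks, for every $j$. We say that $\bar G^{\otimes k}$ is *transversal in $V$* if $UV^{\otimes m}=V^{\otimes m}G^{\otimes k}$ for some transversal gate $U$.

**Definition 2.** $\mathcal Q$ *reduces to* $\mathcal Q_0$ if, after single-qubit unitaries and a reordering of the qubits, $\mathcal Q=\mathcal Q_0\otimes|\alpha\rangle$ for a fixed state $|\alpha\rangle$ on zero or more qubits.

A reduction preserves the dimension, the distance, and the transversal logical gates. We ignore global phases of gates throughout.

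A *gate family* for a projector is a sequence of groups $\mathcal G_m$ of transversal gates on $m$ blocks, each containing the block permutations, with $\mathcal G_m\otimes I\subseteq\mathcal G_{m+1}$. Unless stated otherwise, we use the family of all transversal gates.

**Definition 3.** With respect to a gate family, site $i$ is of

1. *product type* if every $U_i$ is a tensor product of single-qubit gates times a block permutation;
2. *affine type* if, in some fixed single-qubit basis, every $U_i$ has the form $|x\rangle\mapsto e^{i\theta(x)}|Lx+t\rangle$ with $L\in\mathrm{GL}(m,2)$ and $t\in\mathbb F_2^m$;
3. *Clifford type* if, in some fixed single-qubit basis, every $U_i$ is a Clifford gate.

A site of affine type is of *diagonal type* if $L$ is always a permutation matrix. A site is *confined* if there is a rank-one projector $p$ such that $U_ip^{(a)}U_i^\dagger$ acts on a single block, for all $U$ and $a$.

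A unitary has the affine form whenever it maps each $Z^{(a)}$ to $\pm$ a product of $Z$ operators, since it then permutes their joint eigenvectors affinely.

**Lemma 1.** A site is confined if and only if it is of product type or diagonal type.

*Proof.* Both types are clearly confined. Conversely, let $\mathcal P\neq\emptyset$ be the set of projectors $p$ as in Definition 3. If $p\in\mathcal P$ and $U_ip^{(a)}U_i^\dagger=q^{(b)}$, then $q\in\mathcal P$, because $U$ can be followed by any block permutation and any other gate.

Suppose that two members of $\mathcal P$ do not commute. They generate all $2\times2$ matrices, and their images lie on a common block. Thus $U_i$ permutes the operator algebras of the blocks, which is product type. Otherwise, in a suitable basis, each $Z^{(a)}$ is mapped to some $\pm Z^{(b)}$, which is diagonal type. ∎

**Proposition 1.** If $\mathcal Q$ is indecomposable and is not a repetition code, then every site is of product, affine, or Clifford type.

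Appendix A contains the proof.

Any error-detecting code is a tensor product of indecomposable error-detecting codes and one-dimensional factors. Taking partial traces shows that a transversal gate preserves each factor. Hence, once the one-dimensional factors are discarded, Proposition 1 covers every site.

## IV. A motivating example: the quantum Hamming code with one sign changed

Take the $[\![15,7,3]\!]$ Hamming code with a compatible basis $(X^{\ell_j},Z^{\ell_j})$, and apply $D=I-2|0\cdots0\rangle\langle0\cdots0|$ to it. Call the resulting code $\mathcal Q'$.

The distance is still three. A Pauli error of weight at most two either commutes with $D$ or moves every classical Hamming codeword out of the Hamming code. Every diagonal transversal gate also survives, because it commutes with $D$. In particular, $\mathcal Q'$ has transversal $\overline{\mathrm{CZ}}^{\otimes7}$ and transversal $\bigotimes_j\bar S_j^{\pm1}$ for every choice of signs.

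However, $\mathcal Q'$ is nonadditive. Consider the marginal of its normalized projector on the eight qubits of a stabilizer generator. This marginal has diagonal entry $1/128$ on each even-weight string. Complementary strings are joined by an off-diagonal entry $1/128$, except for the pair $0^8,1^8$, where one of the sixteen contributions changes sign. The nonzero eigenvalues are therefore $1/64$, $15/1024$, and $1/1024$, whereas a marginal of a stabilizer projector has only one nonzero eigenvalue. The code is also indecomposable, since the classical Hamming code is not a direct sum.

So transversal diagonal gates, even entangling ones, do not force stabilizer structure. CNOT behaves differently. It is easy to see that $\mathrm{CNOT}^{\otimes15}$ fails on $\mathcal Q'$. Theorem 2 below shows that every other choice of fifteen two-qubit unitaries also fails to give $\overline{\mathrm{CNOT}}^{\otimes7}$, in every logical basis.

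## V. Necessary and sufficient conditions for Clifford gates with logical transversality

**Theorem 1.** Let $\mathcal Q$ be any error-detecting qubit code of dimension $2^k$. The following are equivalent.

1. $\bar H^{\otimes k}$ and $\overline{\mathrm{CNOT}}^{\otimes k}$ are both transversal in some encoding.
2. In some encoding, $\bar G^{\otimes k}$ is transversal for every Clifford gate $G$ on any number of qubits, and so is $\bigotimes_j\bar S_j^{a_j}$ for every $a\in\{-1,1\}^k$.
3. $\mathcal Q$ reduces to a self-dual CSS code for which $\mathcal C^\perp$ contains a vector of odd weight.

Moreover, every encoding as in statement 1 reduces to the encoding defined by a compatible symplectic basis.

**Theorem 2.** An error-detecting qubit code of dimension $2^k$ has an encoding in which $\overline{\mathrm{CNOT}}^{\otimes k}$ is transversal if and only if it reduces to a CSS code.

The proofs rest on one observation. CNOT is conjugate to SWAP, the swap of two blocks is transversal on every code, and SWAP is a reflection in a single vector. We can therefore replace an unknown implementation of CNOT by one that is a reflection at every site.

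In the next three lemmas, $\mathcal Q$ is error-detecting and its one-dimensional factors have been discarded. Let $|s\rangle=(|01\rangle-|10\rangle)/\sqrt2$, so that $\mathrm{SWAP}=I-2|s\rangle\langle s|$.

**Lemma 2.** Let $U$ be a transversal gate on two blocks. Then $U_i|s\rangle$ is either maximally entangled or a product $|a\rangle|b\rangle$ with $|\langle a|b\rangle|^2\in\{0,\frac12,1\}$.

*Proof.* Apply Proposition 1. For product type, the vector is maximally entangled. For affine type, it is an equal-weight superposition of two bit strings. It is maximally entangled if they differ in both bits, and a product with overlap $\frac12$ otherwise. For Clifford type, it is a two-qubit stabilizer state, hence maximally entangled or a product of Pauli eigenstates. ∎

We attach $k$ reference qubits to an encoding $V$ and put $|\psi\rangle=\sum_u|u\rangle\otimes V|u\rangle$. Suppose that $G$ is real and $U$ implements $\bar G^{\otimes k}$. Then $U$, extended by $G$ at each reference site, fixes $|\psi\rangle^{\otimes m}$. For a binary linear code $E$, write $|E\rangle=\sum_{x\in E}|x\rangle$.

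**Lemma 3.** Suppose that $\overline{\mathrm{CNOT}}^{\otimes k}$ is transversal in $V$. After single-qubit unitaries on the physical qubits, $|\psi\rangle=|E\rangle\otimes|\alpha\rangle$, where $E$ is a linear code on a set $J$ that contains the reference qubits.

*Proof.* Let $U$ implement the CNOT from block 2 to block 1, extended to the reference sites. Put
$$R_i=U_i\,\mathrm{SWAP}\,U_i^\dagger=I-2U_i|s\rangle\langle s|U_i^\dagger .$$
Then $R=\bigotimes_iR_i$ fixes $|\psi\rangle^{\otimes2}$. At a reference site, $R_i$ is the CNOT from block 1 to block 2, which is the reflection in $|1\rangle|-\rangle$. At a physical site, Lemma 2 leaves three cases.

- The vector $U_i|s\rangle$ is a product with overlap $\frac12$. We change the basis of qubit $i$ so that it equals $|1\rangle|-\rangle$. Then $R_i=\mathrm{CNOT}$.
- It is a product with overlap $0$ or $1$. Then $R_i$ is diagonal in a suitable single-qubit basis.
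- It equals $(w\otimes I)|s\rangle$ for a unitary $w$. Then $R_i=(w\otimes w^\dagger)\,\mathrm{SWAP}$.

Let $J$ consist of the reference sites and the sites in the first case.

On three blocks, consider the group generated by $R\otimes I$ and the block permutations. Each element acts at all sites of $J$ by one common CNOT circuit, and every element of $\mathrm{GL}(3,2)$ arises in this way. At a site outside $J$, the group acts within an abelian group extended by $S_3$, which is solvable.

A sufficiently deep term of the derived series is therefore trivial outside $J$. Since $\mathrm{GL}(3,2)$ is perfect, that term still realizes every CNOT circuit on $J$. Hence the gate that is CNOT on $J$ and the identity elsewhere fixes $|\psi\rangle^{\otimes2}$ up to a phase $\lambda$.

Write $|\psi\rangle=\sum_{x\in\mathbb F_2^J}|x\rangle\otimes\alpha_x$ and $E=\{x:\alpha_x\ne0\}$. Invariance reads $\alpha_x\otimes\alpha_{x+y}=\lambda\,\alpha_x\otimes\alpha_y$. Thus $\alpha_{x+y}=\lambda\alpha_y$ for all $x\in E$ and all $y$, so $E$ is closed under addition. Taking $x=0$ gives $\lambda=1$, and taking $y=0$ gives $\alpha_x=\alpha_0$ on $E$. ∎

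**Lemma 4.** If $\bar H^{\otimes k}$ is also transversal in $V$, then the conclusion of Lemma 3 holds with $E=E^\perp$, for a possibly smaller set $J$.

*Proof.* Keep the notation and the bases of the last proof. Let $u=\bigotimes_iu_i$ implement $\bar H^{\otimes k}$, with $u_i=H$ at the reference sites. Its restriction to $J$ fixes $|E\rangle$ up to a phase.

Take a physical site $i\in J$. Let $\mathbf n$ and $\mathbf p$ be the orthogonal Bloch vectors of $u_iZu_i^\dagger$ and $u_iXu_i^\dagger$. Lemma 2, applied to $(u\otimes I)U$ and $(I\otimes u)U$, constrains the vectors $u_i|1\rangle\otimes|-\rangle$ and $|1\rangle\otimes u_i|-\rangle$. It gives $n_x,p_z\in\{0,\pm1\}$.

If $n_x=p_z=0$, then $n_yp_y=0$, so $u_i$ preserves $Z$ or $X$ up to sign. Otherwise one of $\mathbf n,\mathbf p$ lies on a coordinate axis. Orthogonality and the constraint then put the other on an axis too, so $u_i$ is Clifford.

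Partition $J$ as follows. Let $A$ be the sites where $Z$ is preserved up to sign, $B$ the remaining sites where $X$ is, and $C$ the rest. The set $C$ contains the reference sites. On $C$, the gate $u_i$ maps $X$ to $\pm Y$ or $\pm Z$, and maps $Z$ to $\pm X$ or $\pm Y$. Define
$$E_1=\{c|_C:c\in E,\ c|_A=0\},\qquad E_2=\{h|_C:h\in E^\perp,\ h|_B=0\}.$$
Shortening and puncturing are dual operations, so $E_2=E_1^\perp$ in $\mathbb F_2^C$.

For $c\in E$ with $c|_A=0$, the operator $uX^cu^\dagger$ is a Pauli stabilizer of $|E\rangle$. Its $Z$-part is $c|_C$ extended by zeros. Thus $E_1\subseteq E^\perp$, and so $E_1\subseteq E_2$. The same argument with $uZ^hu^\dagger$ gives $E_2\subseteq E$ and $E_2\subseteq E_1$.

Hence $E_1$ is self-dual, and $X^c$ and $Z^c$ stabilize $|E\rangle$ for all $c\in E_1$. These operators determine the pure state $|E_1\rangle$ on $C$, which is therefore a tensor factor of $|\psi\rangle$. ∎

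*Proof of Theorem 2.* Every CSS code has a transversal $\overline{\mathrm{CNOT}}^{\otimes k}$ [3]. Conversely, take $E$ from Lemma 3, with the reference coordinates written first. Since $V|e_j\rangle\ne0$ for each unit vector $e_j$, there are vectors $(e_j,\ell_j)\in E$. With $\mathcal C=\{c:(0,c)\in E\}$, we obtain
$$V|u\rangle=\sum_{c\in\mathcal C}\Big|c+\sum_ju_j\ell_j\Big\rangle\otimes|\alpha\rangle. \tag{1}$$
This is the standard encoding of a CSS code, tensored with a fixed vector. ∎

*Proof of Theorem 1.* $(1\Rightarrow3)$ By Lemma 4, Eq. (1) holds with $E$ self-dual, say of length $k+n_0$. Self-duality gives
$$\mathcal C\subseteq\mathcal C^\perp,\qquad \ell_j\in\mathcal C^\perp,\qquad \ell_j\cdot\ell_l=\delta_{jl},\qquad \dim\mathcal C=(n_0-k)/2 .$$
By counting dimensions, $\mathcal C^\perp$ is spanned by $\mathcal C$ and the $\ell_j$. So Eq. (1) encodes the self-dual CSS code of $\mathcal C$ in the basis $(X^{\ell_j},Z^{\ell_j})$, and each $\ell_j$ has odd weight. This basis is compatible [1], which also proves the last assertion.

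$(3\Rightarrow2)$ The theorem of Ref. [1] quoted in Sec. II supplies the Hadamard and phase gates. In the same basis, $\mathrm{CNOT}^{\otimes n_0}$ acts as $\overline{\mathrm{CNOT}}^{\otimes k}$. These gates generate all the others.

$(2\Rightarrow1)$ This is immediate. ∎

## VI. Transversal gates on any number of blocks

We now drop the requirement that a particular logical gate be implemented. Let $T_4$ be the four-qubit gate that flips all four bits when their parity is odd. Up to an ordering of the qubits, this is Gottesman's gate [3]. It maps $\sigma^{(a)}$ to $\pm\prod_{b\ne a}\sigma^{(b)}$ for each $\sigma\in\{X,Y,Z\}$.

**Theorem 3.** Let $\mathcal Q$ be an indecomposable error-detecting qubit code of any dimension $K$. The following are equivalent.

1. $\mathcal Q$ is a stabilizer code up to single-qubit unitaries.
2. $K=2^k$, and $\bar T_4^{\otimes k}$ is transversal in some encoding.
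3. Some site is neither of product type nor of diagonal type.

The difficulty is that a transversal gate may act in unrelated ways at different sites. Lemma 5 extracts a gate with the same linear part wherever it acts, and Lemma 6 derives the stabilizer group from that gate. As in Refs. [8, 9], we view a multi-block gate as a matrix whose entries are single-block maps.

**Lemma 5.** Let $\Pi$ be a nonzero projector with a gate family in which every site is of product, affine, or Clifford type. Suppose that site $i_0$ is not confined. Then there are a set $J\ni i_0$ and a gate $W$ in the family such that $W_i=I$ for $i\notin J$ and, in suitable local bases,
$$W_i|x\rangle=e^{i\theta_i(x)}|Lx+\tau_i\rangle\quad(i\in J),\qquad L=I+zz'^{T}+z'z^{T}. \tag{2}$$
Here $z$ and $z'$ are binary vectors of weight four with disjoint supports.

*Proof.* **Linear parts.** Give each site the first type in Definition 3 that it has. Define the *linear part* of $U_i$ to be the binary symplectic matrix of its block permutation, of the CNOT circuit $L$, or of $U_i$ itself, according to the type. This defines a homomorphism.

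We regard the linear part of $U$ as an $m\times m$ matrix $M$ over the finite ring $\mathcal R=\prod_iM_2(\mathbb F_2)$, with rows and columns indexed by blocks. For $a\in\mathcal R$, let $\bar a$ be its sitewise adjugate. At each site,
$$a\bar a=\det a,\qquad a\bar a'+a'\bar a=\det(a+a')+\det a+\det a' \tag{3}$$
are scalars. Let $M^*$ be the transpose of $M$ with every entry replaced by its adjugate. The symplectic condition is $M^*M=I$. In particular, the determinants in each column sum to one, so each column has an entry that is invertible at $i_0$.

**Repeated entries.** Call $a\in\mathcal R$ *repeated* if it occurs twice in one column of the linear part of some gate. Suppose that an output block of one gate is fed into a second gate whose other blocks are fresh. In a column of the composite, the entry $g$ on that block is replaced by the entries $cg$, where $c$ runs over a column of the second gate. This has two consequences.

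- (R1) If $a$ is repeated and $c$ is any entry of any linear part, then $ca$ and $ac$ are repeated.
- (R2) If a column contains $g$ and $c$ in different rows, then $cg^j$ is repeated for some $j\ge0$. Indeed, feeding the output that carries $g$ into successive fresh copies produces a column containing $c,cg,cg^2,\dots$, and $\mathcal R$ is finite.

Let $\mathcal F\subseteq M_2(\mathbb F_2)$ be the span of the $i_0$-components of the repeated elements. We claim that $\mathcal F$ contains an invertible matrix. Since $i_0$ is not confined, it is not of product type.

Suppose that $i_0$ is of affine type. The entries at $i_0$ are $\mathrm{diag}(L_{ba},(L^{-T})_{ba})$. Some $L$ is not a permutation matrix, so both $L$ and $L^{-T}$ have a column of weight at least two. Apply (R2) to these columns, with $g$ equal to the identity at $i_0$. We obtain an element of $\mathcal F$ whose first diagonal entry is $1$, and one whose second diagonal entry is $1$. Hence $I\in\mathcal F$.

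Suppose that $i_0$ is of Clifford type. Some column has two entries that are nonzero at $i_0$, since the site is not confined. By (R2) with $g$ invertible at $i_0$, we have $\mathcal F\ne0$. If all elements of $\mathcal F$ were singular, its nonzero elements would share an image or share a kernel. This is because two rank-one matrices with different images and different kernels have an invertible sum. By (R1), the common line would be invariant under every entry. Calling the corresponding Pauli operator $Z$, every gate would map each $Z^{(a)}$ to $\pm$ a product of $Z$ operators. The site would then be of affine type, contrary to our assignment. This proves the claim.

The determinant is a quadratic form, and it does not vanish on $\mathcal F$. By Eq. (3), there are repeated elements $a,a'$ such that either $\varepsilon=a\bar a$ or $\varepsilon=a\bar a'+a'\bar a$ equals $1$ at $i_0$. Let $J$ be the set of sites where this scalar $\varepsilon$ equals $1$.

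**A uniform linear part.** The swap of blocks 1 and 2 has linear part $I+rr^T$, where $r=e_1+e_2$. Conjugating by $M$ gives $T_v=I+vv^*$ with $v=Mr$, and $v^*v=0$.

Take for $M$ two gates on disjoint sets of blocks, with first columns containing $a$ twice and $a'$ twice, respectively. Relabel so that these are columns 1 and 2, and add four idle blocks. Let $z$ indicate the two positions of $a$ and two idle blocks. Let $z'$ indicate the two positions of $a'$ and the other two idle blocks.

The vectors $v$, $v+za$, $v+z'a'$, and $v+za+z'a'$ differ by block permutations, so the four matrices $T$ attached to them are linear parts of gates in the family. The vectors are mutually orthogonal, because $v^*za=2\bar aa=0$, likewise $v^*z'a'=0$, and $z,z'$ are disjoint and of even weight. The product of the four matrices is therefore $I$ plus the sum of the four outer products, namely
$$I+z\,a\bar a'\,z'^T+z'\,a'\bar a\,z^T .$$
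If $\varepsilon=a\bar a$, take $a'=a$. Otherwise, multiply by the copy in which $z$ and $z'$ are exchanged. Either way we obtain a gate $W$ with linear part $I+\varepsilon N$, where $N=zz'^T+z'z^T$.

**Removing the other sites.** Outside $J$ the linear part is trivial. There $W_i$ is a tensor product of single-qubit gates at sites of product or Clifford type, and a diagonal gate times bit flips at sites of affine type.

Let $W'$ be a copy of $W$, with vectors $y,y'$ and matrix $N'$, placed so that the two gates share exactly one block $b$, which lies in $\mathrm{supp}\,z'\cap\mathrm{supp}\,y$. Then $NN'=zy'^T$ and $N'N=y'z^T$, while $N^2$, $N'^2$, $NN'N$, and $N'NN'$ vanish. So the group commutator of $W$ and $W'$ has linear part $I+\varepsilon(zy'^T+y'z^T)$, which is of the same form. Outside $J$, this commutator is diagonal at affine sites and acts only on block $b$ at the other sites. Note that $b\notin\mathrm{supp}\,z\cup\mathrm{supp}\,y'$.

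Repeat this step with the commutator in place of $W$. Outside $J$, the two factors are now either both diagonal or supported on different blocks, so the new commutator is the identity there. On $J$ it has the form (2). At Clifford sites this holds because $L^{-T}=L$, so the gate is the CNOT circuit $L$ times a Pauli operator. ∎

**Lemma 6.** Suppose that a gate $W$ as in Lemma 5 commutes with $\Pi^{\otimes m}$. Then $\Pi=\Pi_J\otimes\Pi'$, where $\Pi_J$ is a stabilizer projector up to single-qubit unitaries.

*Proof.* For $s=(x,y)\in\mathbb F_2^J\times\mathbb F_2^J$, let $P(s)=\langle x|\Pi|y\rangle$, an operator on the qubits outside $J$. Let $\Sigma=\{s:P(s)\ne0\}$. After bit flips, which preserve the form (2), we may assume that $0\in\Sigma$. Invariance under $W$ says
$$\bigotimes_bP(s'_b)=e^{i\Theta}\bigotimes_bP(s_b),\qquad s'_b=\sum_aL_{ba}s_a+(t_b,t_b). \tag{4}$$
Here the $t_b\in\mathbb F_2^J$ are fixed, and $\Theta$ is a sum of terms that each depend on the bits at one site only. Label the blocks so that $1\in\mathrm{supp}\,z$ and $\mathrm{supp}\,z'=\{5,6,7,8\}$. Then
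$$s_1'=s_1+s_5+s_6+s_7+s_8+(t_1,t_1).$$

**Support.** By Eq. (4), a translate of $\Sigma+\Sigma$ lies in $\Sigma$. Since $\Sigma\subseteq\Sigma+\Sigma$, the set $\Sigma$ is a subspace. The zero input shows that it contains each $(t_b,t_b)$.

Equal nonzero tensor products have proportional factors, so $P(s'_1)\propto P(s_1)$ for inputs in $\Sigma$. Fixing $s_1=0$ and varying $s_5$ shows that all $P(s)$ are proportional. Hence $\Pi=\Pi_J\otimes\Pi'$, and Eq. (4) holds for the scalar entries $c(s)$ of $\Pi_J$.

Put $E=\{x:(x,x)\in\Sigma\}$ and $E_0=\{\delta:(\delta,0)\in\Sigma\}$. Positivity of $\Pi_J$ gives $E_0\subseteq E$ and $\Sigma=\{(x+\delta,x):x\in E,\ \delta\in E_0\}$.

**Moduli.** Take logarithms of absolute values in Eq. (4), and average over $s_2,\dots,s_m\in\Sigma$ with $s_1$ fixed. Every row of $L$ has a nonzero entry outside column 1, so each $s_b'$ is uniform on $\Sigma$. It follows that $|c(s_1)|$ does not depend on $s_1$. We may thus write $c(x+\delta,x)=c_0e^{ig(\delta,x)}$, with $g$ defined modulo $2\pi$ and $g(0,x)=0$.

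**Phases.** In Eq. (4), take $s_b=(x_b+\delta_b,x_b)$, where $\delta_b=\delta$ for $b\in\{1,5,6,7,8\}$ and $\delta_b=0$ otherwise. The output then has difference $\delta$ on block 1 and $0$ on all other blocks. For $p,q\in E$, choose $x_1=p$, $x_5=q$, $x_6=t_1$, and all other $x_b=0$. This gives
$$g(\delta,p+q)-g(\delta,p)-g(\delta,q)-g(\delta,t_1)-2g(\delta,0)=\sum_{i\in J}f_i(\delta_i,p_i,q_i)$$
for some functions $f_i$. Take the alternating sum over the eight ways of setting some of $\delta,p,q$ to zero. We obtain constants $\beta_i$ such that
$$g(\delta,p+q)-g(\delta,p)-g(\delta,q)+g(\delta,0)=\sum_i\beta_i\,\delta_ip_iq_i. \tag{5}$$

Conjugating $\Pi_J$ by $\bigotimes_i\mathrm{diag}(1,e^{i\phi_i})$ adds $\sum_i\phi_i\delta_i(1-2x_i)$ to $g(\delta,x)$. This adds $4\sum_i\phi_i\delta_ip_iq_i$ to the left side of Eq. (5). Choose $\phi_i=-\beta_i/4$. Then $x\mapsto g(\delta,x)-g(\delta,0)$ is additive on $E$, so $e^{ig(\delta,x)}=e^{ig(\delta,0)}(-1)^{h_\delta\cdot x}$ for some binary vector $h_\delta$.

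**Stabilizers.** Put $P_\delta=e^{ig(\delta,0)}X^\delta Z^{h_\delta}$, and let $\Pi_E$ project onto the strings in $E$. Then
$$\Pi_J=c_0\sum_{\delta\in E_0}P_\delta\,\Pi_E .$$
Equality in the Cauchy–Schwarz inequality gives $\Pi_J|x\rangle=e^{ig(\delta,x)}\Pi_J|x+\delta\rangle$ for $x\in E$, so $\Pi_JP_\delta=\Pi_J$. Thus the range of $\Pi_J$ is fixed by every $P_\delta$, and by every $Z^h$ with $h\in E^\perp$. Conversely, by the displayed formula, a vector fixed by all these operators is an eigenvector of $\Pi_J$ with nonzero eigenvalue. Hence $\Pi_J$ is a stabilizer projector. ∎

*Proof of Theorem 3.* $(1\Rightarrow2,3)$ On a stabilizer code, $T_4^{\otimes n}$ preserves the stabilizer group of four blocks and acts on logical Pauli operators as $\bar T_4^{\otimes k}$, in both cases up to signs. A Pauli operator corrects these signs. At each site, the resulting gate spreads every non-scalar single-block operator over three blocks. So no site is confined, and statement 3 follows from Lemma 1.

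$(3\Rightarrow1)$ By Lemma 1, some site is not confined. Proposition 1 allows us to apply Lemmas 5 and 6. Indecomposability forces $J$ to contain every qubit.

$(2\Rightarrow1)$ Extend the implementation of $\bar T_4^{\otimes k}$ to the reference sites, and consider the gate family that it generates for $|\psi\rangle\langle\psi|$. The reference sites are of affine type and are not confined. By Lemmas 5 and 6, $|\psi\rangle$ has a tensor factor that contains a reference qubit and is a stabilizer state up to single-qubit unitaries.

The reference qubits are jointly maximally mixed, so this factor contains a physical qubit. Tracing out the references then shows, by indecomposability, that it contains all the physical qubits. Hence $\Pi$ is proportional to a marginal of this factor, and marginals of stabilizer states are proportional to stabilizer projectors. ∎

The code of Sec. IV shows that the exception for diagonal type in statement 3 cannot be dropped.

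## VII. Applications

### A. The parity obstruction holds for all bases and all gates

Reference [1] shows that a self-dual CSS code with $X^{\otimes n}$ in its stabilizer group has no compatible symplectic basis. That result leaves room for other physical gates and for logical bases not defined by Pauli operators.

**Corollary 1.** Let $\mathcal Q$ be an error-detecting self-dual CSS code stabilized by $X^{\otimes n}$. Then $\bar H^{\otimes k}$ and $\overline{\mathrm{CNOT}}^{\otimes k}$ are not both transversal in any encoding.

*Proof.* Otherwise, by Theorem 1, $\mathcal Q$ reduces to the self-dual CSS code of some $\mathcal C_0$ on a set $J$, where the all-ones vector $\mathbf 1_J$ is not in $\mathcal C_0$.

The marginal of a self-dual CSS code on a set $\omega$ is maximally mixed exactly when no nonzero word of its binary code is supported in $\omega$. Single-qubit unitaries do not change this property. Thus $\mathcal C_0$ and the subcode of $\mathcal C$ supported in $J$ have the same minimal supports. A binary code is spanned by its words of minimal support, so these two codes are equal.

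The qubits outside $J$ are in a fixed pure state and $X^{\otimes n}$ stabilizes $\mathcal Q$, so $X^{\mathbf 1_J}$ acts on $\mathcal Q$ as a scalar. Hence $\mathbf 1_J\in\mathcal C$, and so $\mathbf 1_J\in\mathcal C_0$, a contradiction. ∎

This covers the $[\![4,2,2]\!]$ code, the $[\![16,6,4]\!]$ code, and the other Reed–Muller codes of Ref. [20].

### B. Hadamard and CNOT exclude non-Clifford gates

**Corollary 2.** Suppose that $\bar H^{\otimes k}$ and $\overline{\mathrm{CNOT}}^{\otimes k}$ are transversal in an encoding of an error-detecting qubit code. Then every transversal gate, on any number of blocks, is a logical Clifford gate in that encoding.

*Proof.* By Theorem 1, we may assume a self-dual CSS code with a compatible basis. On one-dimensional factors we replace the gate by the identity. At every other site, $H$, $S^{\pm1}$, and CNOT occur as factors of transversal gates.

CNOT excludes product type. No basis is permuted by both $H$ and $S$, which excludes affine type. By Proposition 1, the site is of Clifford type. Its single-qubit Clifford group contains $H$ and $S$, so it is the standard one. The gate is therefore a physical Clifford gate, and its logical action is Clifford. ∎

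### C. Optimal code parameters

By Theorems 1 and 2, the best parameters attainable with these transversal gates are those of CSS codes and of self-dual CSS codes with an odd-weight logical $X$ operator. There is no six-qubit CSS code that encodes one qubit and corrects one error [19]. Fixing all but one logical qubit and padding with qubits in the state $|0\rangle$ gives the following.

**Corollary 3.** Every qubit code of distance at least three with a transversal $\overline{\mathrm{CNOT}}^{\otimes k}$ has $n\ge7$. The Steane code attains this bound.

## VIII. Discussion and conclusions

The codes and bases constructed in Ref. [1] are, up to single-qubit unitaries and decoupled qubits, the only error-detecting qubit codes and bases in which the Clifford group has logical transversality. More generally, the chain of stabilizer, CSS, and odd self-dual CSS codes can be defined through logical gates alone: by $T_4$, by CNOT, and by CNOT together with $H$. A scheme built on nonadditive codes can still use diagonal transversal gates between blocks, but it must obtain $\overline{\mathrm{CNOT}}^{\otimes k}$ in another way.

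Our results concern exact gates between identical blocks, with one qubit per block at each site. They do not cover permutations inside a block, fold-transversal gates, or approximate codes. Both Proposition 1 and the reflection argument use the fact that the physical systems are qubits, and we leave higher local dimensions open. We have also not determined which diagonal gates a given nonadditive code supports.

## Appendix A: Proof of Proposition 1

Let $\rho=\Pi/K$, and write $\mathrm{Ad}\,U$ for conjugation by $U$. For every transversal gate $U$ and every set $\omega$ of sites, the restriction $U_\omega$ commutes with $\rho_\omega^{\otimes m}$.

We use induction on $n$. The only code with $n=1$ is a repetition code, so let $n\ge2$. By indecomposability, every single-qubit marginal is invertible and every qubit is correlated with the rest. Fix $i$, and choose a minimal set $\omega\not\ni i$ with $\rho_{i\omega}\ne\rho_i\otimes\rho_\omega$.

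### Case 1: $|\omega|\ge2$

Split $\omega$ into nonempty sets $B$ and $C$. By minimality, $i$ is uncorrelated with each of them separately.

**Step 1.** We show that there is a finite collection $\mathcal W$ of nonzero subspaces of $M_2(\mathbb C)$, containing $\mathbb CI$ and at least one other member, such that every $\mathrm{Ad}\,U_i$ permutes the products $W_1\otimes\cdots\otimes W_m$ with $W_b\in\mathcal W$.

Let $\mathfrak A,\mathfrak B,\mathfrak C$ be the spaces of operators on the supports of $\rho_i,\rho_B,\rho_C$, with the Hilbert–Schmidt inner product. Consider the vector
$$\tau=\rho_{iBC}\,\big(\rho_i^{-1}\otimes\rho_B^{-1/2}\otimes\rho_C^{-1/2}\big)\in\mathfrak A\otimes\mathfrak B\otimes\mathfrak C .$$
The unitary $\mathrm{Ad}\,U_i\otimes\mathrm{Ad}\,U_B\otimes\mathrm{Ad}\,U_C$ fixes $\tau^{\otimes m}$.

Let $\beta=\rho_B^{1/2}$ and $\gamma=\rho_C^{1/2}$, which are unit vectors. The two independence conditions show that contracting $\tau$ with $\beta$ gives $I\otimes\gamma$, and contracting it with $\gamma$ gives $I\otimes\beta$. Therefore
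$$\tau-I\otimes\beta\otimes\gamma\in\mathfrak A\otimes\beta^\perp\otimes\gamma^\perp. \tag{A1}$$
Since $i$ is correlated with $B\cup C$, we also have $\tau\notin I\otimes\mathfrak B\otimes\mathfrak C$.

Expand $\tau=\sum_\sigma\sigma\otimes F_\sigma$ over $\sigma\in\{I,X,Y,Z\}$, and view $F_\sigma$ as a matrix with rows indexed by $\mathfrak B$ and columns by $\mathfrak C$. By Eq. (A1),
$$F_IF_I^\dagger\beta=\beta,\qquad F_\sigma F_{\sigma'}^\dagger\beta=0\ \text{ for }(\sigma,\sigma')\neq(I,I). \tag{A2}$$

The operator $\Omega=\sum_\sigma F_\sigma F_\sigma^\dagger$ is proportional to the marginal of $\tau$ on $\mathfrak B$, so $\Omega^{\otimes m}$ commutes with $\mathrm{Ad}\,U_B$. Restrict $\mathfrak B$ to the range of $\Omega$, and replace $F_\sigma$ by $\Omega^{-1/2}F_\sigma$. All the properties above persist, and now $\mathcal X=\mathrm{span}\{F_\sigma F_{\sigma'}^\dagger\}$ contains the identity.

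Let $\mathcal N$ be the $*$-algebra generated by $\mathcal X$. Since $\tau^{\otimes m}$ is invariant, conjugation by the unitary $\mathrm{Ad}\,U_B$ preserves $\mathcal X^{\otimes m}$. This space generates $\mathcal N^{\otimes m}$, because $\mathcal X$ contains the identity. So the minimal central projections $\eta_1\otimes\cdots\otimes\eta_m$ of $\mathcal N^{\otimes m}$ are permuted.

For a minimal central projection $\eta$ of $\mathcal N$, let $W_\eta$ be the smallest subspace with $\eta\tau\in W_\eta\otimes\mathfrak B\otimes\mathfrak C$. The subspace attached in the same way to $\eta_1\otimes\cdots\otimes\eta_m$ is $\bigotimes_bW_{\eta_b}$. Hence $\mathrm{Ad}\,U_i$ permutes these products.

By Eq. (A2), $\mathbb C\beta$ is an $\mathcal N$-module. It belongs to one simple summand $\eta_0\mathcal N$, which acts faithfully on it. For $\sigma\ne I$ this gives $\eta_0F_\sigma F_\sigma^\dagger=0$, so $\eta_0F_\sigma=0$ and $W_{\eta_0}=\mathbb CI$. Some other $W_\eta$ differs from $\mathbb CI$, since $\tau\notin I\otimes\mathfrak B\otimes\mathfrak C$. This completes Step 1.

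**Step 2.** We deduce the type of site $i$.

Suppose first that $\mathbb CI$ is the only one-dimensional member of $\mathcal W$. Take $W\in\mathcal W$ of least dimension greater than one. Every product of that dimension has exactly one factor other than $\mathbb CI$. So $U_i$ maps $W^{(a)}$ into a single block, and likewise the $*$-algebra that $W^{(a)}$ generates. This algebra contains some $p^{(a)}$ with $p$ a rank-one projector, so the site is confined.

Otherwise, let $\mathcal S$ be the semigroup generated by the nonzero elements of the one-dimensional members and their adjoints. It contains a non-scalar element. Each $U_i$ maps tensor products of elements of $\mathcal S$ to such tensor products. There are three possibilities.

- *Some $g\in\mathcal S$ has $g^\dagger g$ non-scalar.* Let $p$ project onto the top eigenvector of $g^\dagger g$. The image of $(g^\dagger g)^{(a)}$ is a tensor product of positive operators, so the image of $p^{(a)}$ is a tensor product of projectors. Its rank is $2^{m-1}$, so it acts on a single block. The site is confined.
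- *All elements of $\mathcal S$ are multiples of unitaries, and some $g$ has eigenvalue ratio other than $\pm1$.* A tensor product with two non-scalar factors, of eigenvalue ratios $\zeta$ and $\zeta'$, has eigenvalues proportional to $1,\zeta,\zeta',\zeta\zeta'$. These take only two values only if $\zeta=\zeta'=-1$. So the image of $g^{(a)}$ acts on a single block, and the site is confined.
- *Modulo scalars, $\mathcal S$ is a nontrivial subgroup of $\mathrm{SO}(3)$ of exponent two.* In a suitable basis it is $\{I,Z\}$ or $\{I,X,Y,Z\}$. The site is then of affine or Clifford type, respectively.

By Lemma 1, a confined site is of product or affine type. This settles Case 1.

### Case 2: $\omega=\{j\}$

On Hermitian operators of qubit $i$, use the inner product $\mathrm{tr}(\rho_i^{1/2}a\rho_i^{1/2}a')$, and similarly for qubit $j$. Define
$$T(a)=\rho_j^{-1/2}\,\mathrm{tr}_i\big[(a\otimes I)\rho_{ij}\big]\,\rho_j^{-1/2},$$
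and define $T'$ by exchanging $i$ and $j$. These maps are positive and unital, and they are adjoint to each other. So $\Lambda=T'T$ is self-adjoint, has eigenvalues in $[0,1]$, and fixes $I$. Moreover, $\Lambda^{\otimes m}$ commutes with $\mathrm{Ad}\,U_i$.

Let $\lambda$ be the largest eigenvalue of $\Lambda$ on the orthogonal complement of $I$, with eigenvector $h$. Since $i$ and $j$ are correlated, $\lambda>0$.

**Suppose that $\lambda<1$.** The $\lambda$-eigenspace of $\Lambda^{\otimes m}$ consists of the sums $\sum_bh_b^{(b)}$ with $\Lambda h_b=\lambda h_b$. The image of $h^{(a)}$ is such a sum, and it has only two distinct eigenvalues. So only one $h_b$ is nonzero, and the site is confined.

**Suppose that $\lambda=1$.** Then $\Lambda$ fixes a rank-one projector $p\in\mathrm{span}\{I,h\}$. Put $q=T(p)$, so that $0\le q\le I$ and $T'(q)=p$. If $q$ or $I-q$ were invertible, positivity of $T'$ would make $p$ or $I-p$ invertible. Hence $q$ is also a rank-one projector.

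Choose bases in which $p$ and $q$ both equal $|0\rangle\langle0|$. The equations $T(p)=q$ and $T'(q)=p$, and those for the complementary projectors, put four vectors in the kernel of $\rho_{ij}$:
$$|0\rangle\otimes\rho_j^{-1/2}|1\rangle,\quad|1\rangle\otimes\rho_j^{-1/2}|0\rangle,\quad\rho_i^{-1/2}|1\rangle\otimes|0\rangle,\quad\rho_i^{-1/2}|0\rangle\otimes|1\rangle .$$

The state $\rho_{ij}$ is not pure, because $\mathcal Q$ is indecomposable and $K\ge2$. So the first two vectors span the kernel. The only product vectors in their span are multiples of these two. Comparison with the last two vectors shows that $\rho_j^{-1/2}|0\rangle$ and $\rho_j^{-1/2}|1\rangle$ are orthogonal. In suitable bases, the support of $\rho_{ij}$ is therefore $\mathrm{span}\{|00\rangle,|11\rangle\}$.

The gate $U_i\otimes U_j$ thus preserves $\mathrm{span}\{|x\rangle|x\rangle:x\in\mathbb F_2^m\}$, whose only product vectors are multiples of the $|x\rangle|x\rangle$. So $U_i$ and $U_j$ are monomial matrices with a common permutation $\pi$. It remains to show that $\pi$ is affine.

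Merge the two qubits by $|xx\rangle\mapsto|x\rangle$. This gives an indecomposable code $\mathcal Q'$ on $n-1$ qubits. The gate $U$ induces a transversal gate on $\mathcal Q'$ whose factor $U_*$ at the merged site is monomial with permutation $\pi$.

If $\mathcal Q'$ is a repetition code, then its length is at least two and its basis at the merged qubit is not the computational one. Otherwise $\mathcal Q$ would be a repetition code. By the product-vector argument just given, $U_*$ is then monomial in that second basis as well. If $\mathcal Q'$ is not a repetition code, the induction hypothesis applies to it. Affine type in the computational basis finishes the proof directly, so two situations remain.

*The merged site is of product or Clifford type.* There is then a traceless $g$ with nonzero diagonal part such that each $U_*g^{(a)}U_*^\dagger$ is a tensor product. For product type take $g=Z$, and for Clifford type take a suitable Pauli operator of the Clifford basis. Conjugation by a monomial matrix commutes with taking diagonal parts. So $U_*Z^{(a)}U_*^\dagger$ is a diagonal tensor product with entries $\pm1$, that is, $\pm$ a product of $Z$ operators. Hence $\pi$ is affine.

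*The gate $U_*$ is monomial in a second basis.* After rephasing, which does not change $\pi$, this basis is $f_0=(\cos\vartheta,\sin\vartheta)$, $f_1=(\sin\vartheta,-\cos\vartheta)$ with $0<\vartheta<\pi/2$. For $y\in\mathbb F_2^m$, let $f_y=\bigotimes_bf_{y_b}$. The entrywise ratio $f_y/f_{y'}$ has sign $(-1)^{(y+y')\cdot x}$ at position $x$.

The gate $U_*$ permutes entrywise ratios by $\pi$, and it sends $f_{e_a}$ and $f_{0\cdots0}$ to multiples of some $f_y$ and $f_{y'}$. Therefore
$$(-1)^{\pi^{-1}(x)_a}=\pm(-1)^{(y+y')\cdot x}$$
for all $x$, with a sign independent of $x$. This holds for every block $a$, so $\pi$ is affine. ∎
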